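# The optimal number of twists in the converse theorem for finite even orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazeltine, and Hazeltine and Liu, proved that a generic cuspidal representation of $\mathrm{SO}_{2l}^{\pm}(\mathbb F_q)$, $q$ odd, is determined up to outer conjugation by its central character and its gamma factors twisted by $\mathrm{GL}_n$, $n\le l$. We replace $l$ by $(1+o(1))\log_q l$, with no hypothesis on the central character. We show that this is asymptotically optimal for every fixed $q$. We also give an explicit bound, and the same upper bounds for $\mathrm{GL}_N(\mathbb F_q)$.

## 1. Results

Let $q=p^\nu$ be odd, let $l\ge2$, and let $G$ be the split or the non-split group $\mathrm{SO}_{2l}(\mathbb F_q)$. Let $c$ be its outer automorphism given by a reflection. Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. Cuspidal and generic representations are irreducible and complex.

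Let $m(G)$ be the least $m$ with the following property: the central character and the Rankin–Selberg factors $\gamma(\pi\times\tau,\psi)$, for all generic $\tau$ of $\mathrm{GL}_n(\mathbb F_q)$ with $n\le m$, determine each $\psi$-generic cuspidal $\pi$ up to $\pi\mapsto\pi^c$.

### Previous results

The best previous bound that I know is $m(G)\le l$. It is due to Hazeltine [H] in the non-split case and to Hazeltine–Liu [HL] in the split case. Liu–Zhang [LZ] proved bounds linear in the rank for the other classical groups.

For $\mathrm{GL}_N(\mathbb F_q)$, Nien [N] proved the bound $\lfloor N/2\rfloor$. Yun [NZ, Appendix] proved that twists by $\mathrm{GL}_1$ suffice if $N<1+(q-1)/(2\sqrt q)$. Further special cases were obtained from Stickelberger's theorem in [NZ] and [ADKT].

### New results

Given $N$, put $L=2+\log_qN$. Consider the two conditions

$$
\text{(a)}\quad q^m>(N-1)^2,\qquad\qquad \text{(b)}\quad m\ge L+C\sqrt L\,\log L,
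$$

where $C$ is a sufficiently large absolute constant.

**Theorem A.** Let $1\le m<l$, and suppose that (a) or (b) holds with $N=2l$. Let $\pi,\pi'$ be $\psi$-generic cuspidal representations of $G$ such that
$$\gamma(\pi\times\tau,\psi)=\gamma(\pi'\times\tau,\psi)$$
for every cuspidal $\tau$ of $\mathrm{GL}_n(\mathbb F_q)$ with $n\le m$. Then $\pi'\cong\pi$ or $\pi'\cong\pi^c$.

Equality of central characters is not assumed. By (a), twists by characters alone suffice when $q>(2l-1)^2$. Condition (a) holds with $m=l-1$ except when
$$(l,q)\in\{(2,3),(2,5),(2,7),(2,9),(3,3),(3,5),(4,3),(5,3)\}.$$
For these eight pairs we claim no improvement.

**Theorem B.** For every odd $q$ there is a constant $C_q$ with the following property. Suppose that $m\ge2$ and $\log_q l\ge m+C_q\sqrt m\log m$. Then each of the two groups $G$ has $\psi$-generic cuspidal representations $\pi,\pi'$ such that:

- $\pi'$ is isomorphic to neither $\pi$ nor $\pi^c$;
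- $\pi$ and $\pi'$ have the same central character;
- $\gamma(\pi\times\tau,\psi)=\gamma(\pi'\times\tau,\psi)$ for all generic $\tau$ of $\mathrm{GL}_n(\mathbb F_q)$ with $n\le m$.

Together, the theorems show that for fixed $q$ and $l\to\infty$,
$$
\boxed{\,m(G)=\log_q l+O_q\big(\sqrt{\log l}\,\log\log l\big).\,}
$$

The method also improves the bounds of Nien and Yun.

**Theorem C.** Let $q$ be any prime power, and let $1\le m<N$ satisfy (a) or (b). A cuspidal representation of $\mathrm{GL}_N(\mathbb F_q)$ is determined by its gamma factors against the cuspidal representations of $\mathrm{GL}_n(\mathbb F_q)$, $n\le m$.

Section 3 expresses the gamma factors through Gauss sums, using the published $p$-adic results stated there. Sections 4 and 5 prove the upper bounds, and Section 6 proves the lower bound. The converse theorems of [H] and [HL] are not used in the proofs.

## 2. Gauss sums

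In Sections 2, 4 and 5, $q=p^\nu$ may be even.

Let $X=\mathbb Z_{(p)}/\mathbb Z$ and $X_n=\{a\in X:q^na=a\}$. An *orbit* is an orbit of multiplication by $q$ on $X$. A finite multiset $A$ in $X$ is *stable* if $qA=A$. We write $A+B$ for the multiset of all $|A||B|$ pairwise sums.

Fix a valuation $\operatorname{ord}$ of $\overline{\mathbb Q}$ with $\operatorname{ord}(p)=1$, and let $\omega$ be the associated Teichmüller character. For $a\in X_n$ put
$$
\chi_{a,n}=\omega^{-a(q^n-1)}\big|_{\mathbb F_{q^n}^\times},\qquad
g_n(a)=-\sum_{x\in\mathbb F_{q^n}^\times}\chi_{a,n}(x)\,\psi(-\operatorname{Tr}x),
$$
where the trace is to $\mathbb F_q$. This identifies $X_n$ with the character group of $\mathbb F_{q^n}^\times$, compatibly with norms. If $A$ is the union of the orbits of elements $a_i$, of lengths $n_i$, put
$$g(A)=\prod_i g_{n_i}(a_i).$$

We use the following classical facts [BEW, Chapters 1 and 11].

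* **Absolute value.** We have $|g(A)|=q^{j/2}$, where $j$ is the number of nonzero elements of $A$.
* **Galois action.** An automorphism of $\overline{\mathbb Q}$ that fixes the $p$-th roots of unity, and raises the values of the multiplicative characters involved to the power $u$, sends $g(A)$ to $g(uA)$.
* **Stickelberger's theorem.** With $\langle\cdot\rangle$ denoting the fractional part,
$$\operatorname{ord}g(A)=\sum_{a\in A}\sum_{i=0}^{\nu-1}\langle p^ia\rangle.\tag{1}$$
* **Hasse–Davenport lifting.** For $a\in X_n$ we have $g_{nt}(a)=g_n(a)^t$.

For $b\in X_n$, let $B_n(b)$ be the multiset $\{b,qb,\dots,q^{n-1}b\}$. The lifting relation gives $g(B_n(b))=g_n(b)$.

Decompose a stable $A$ into orbits of multiplication by $q^n$, with representatives $a_i$ and lengths $t_i$. Then $A+B_n(b)$ is the union of the multisets $B_{nt_i}(a_i+b)$. Hence
$$g(A+B_n(b))=\prod_i g_{nt_i}(a_i+b).\tag{2}$$

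Call two stable multisets $A,A'$ of the same size *$m$-equivalent* if there is a sign $\eta$ such that
$$g(A+B)=\eta^{|B|}g(A'+B)\qquad\text{for all stable }B\text{ with }|B|\le m.\tag{3}$$
Both sides are multiplicative in $B$, so it is enough to check (3) when $B$ is an orbit.

**Theorem 2.1.** If $A,A'$ are $m$-equivalent of size $N$, and (a) or (b) holds, then $A=A'$.

The proof is by contradiction and occupies Sections 4 and 5. Both parts begin with the following reduction.

Gauss sums are nonzero, so we may cancel the common orbits of $A$ and $A'$. Decreasing $N$ preserves (a) and (b). We may therefore assume that $A$ and $A'$ are **nonempty and disjoint**. Taking absolute values in (3) with $B=B_n(b)$ shows that $-b$ has the same multiplicity in $A$ and in $A'$. Thus
$$(A\cup A')\cap X_n=\varnothing\qquad(n\le m).\tag{4}$$

## 3. A formula for the gamma factors

### 3.1. Definitions

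Realize $G$ on the quadratic space with ordered basis
$$e_1,\dots,e_{l-1},v_0,v_1,e_{-(l-1)},\dots,e_{-1}.$$
Here $(e_i,e_{-i})=(v_0,v_0)=1$ and $(v_1,v_1)=-\rho\ne0$, and the other pairings vanish. For $\rho$ a nonsquare this is the model of [H]. Taking $\rho=1$ gives the split case.

Let $c$ be conjugation by the reflection in $v_1$. On the upper unitriangular subgroup $U$ put
$$\psi(u)=\psi\Big(\sum_{i\le l-2}u_{i,i+1}+\tfrac12u_{l-1,l+1}\Big).$$
For $x\in\mathrm{GL}_{l-1}$ write $t(x)=\operatorname{diag}(x,I_2,x^*)$, where $x^*=J\,{}^tx^{-1}J$ and $J$ is the antidiagonal matrix of ones.

Let $n<l$. Let $H\cong\mathrm{SO}_{2n+1}$ be the special orthogonal group of the span of $e_{\pm1},\dots,e_{\pm n},v_0$, and put $U_H=U\cap H$. Let $Q$ be the Siegel parabolic subgroup of $H$, with unipotent radical $V$. Put
$$
R=\left\{t\begin{pmatrix}I_n&0\\ *&I_{l-n-1}\end{pmatrix}\right\},\qquad
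w_n=\begin{pmatrix}&&I_n\\&(-1)^n&\\I_n&&\end{pmatrix}\in H,
$$
and $d_n=\operatorname{diag}(-1,1,\dots,(-1)^n)$.

Let $\tau$ be a generic representation of $\mathrm{GL}_n(\mathbb F_q)$, with $\psi^{-1}$-Whittaker functional $\Lambda$. To $\xi\in\operatorname{Ind}_Q^H\tau$ attach $f(h,a)=\Lambda(\tau(a)\xi(h))$. For $W$ in the Whittaker model of $\pi$, define
$$
\Psi(W,f)=\sum_{h\in U_H\backslash H}\ \sum_{r\in R}W(rh)f(h,I_n),\qquad
Mf(h,a)=\sum_{u\in V}f(w_nuh,d_na^*).
$$
The gamma factor is defined by $\Psi(W,Mf)=\gamma(\pi\times\tau,\psi)\Psi(W,f)$. This is the definition in [H, §3], with the conjugation by $w^{l,n}$ absorbed into the embedding of $H$.

The form $\Psi$ is nonzero; compare [H, §§5–6]. Indeed, let $W$ be the normalized Bessel function of $\pi$. If $W(t(x))\ne0$, its two-sided $U$-equivariance forces the last row of $x$ to be $(0,\dots,0,1)$. Inductively, $x$ is upper unitriangular. For $\xi$ supported on $Q$ we therefore get $\Psi(W,f)=\Lambda(\xi(1))$.

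The intertwining operator $M$ is bijective [HoL]. Applying the preceding paragraph to $\tau^*$ shows that $\gamma(\pi\times\tau,\psi)\neq0$.

### 3.2. Parameters

By Green's parametrization, the cuspidal representations of $\mathrm{GL}_n(\mathbb F_q)$ correspond to the orbits of length $n$ in $X$. For generic $\tau$, let $B(\tau)$ be the union of the orbits in its cuspidal support.

A representation $\pi$ of $G$ belongs to the rational Lusztig series of a semisimple element $y$ of the dual group $G^*\cong G$. Let $A(\pi)$ be the multiset of the $2l$ eigenvalues of $y$. We transport it to $X$ by the identification $\overline{\mathbb F}_q^\times\cong X$ that defines duality of tori. It is stable, and $A(\pi)=-A(\pi)$.

**Lemma 3.1.** Let $\pi,\pi'$ be $\psi$-generic and cuspidal. Every orbit $O$ in $A(\pi)$ satisfies $O=-O$. Its multiplicity is $2$ if $O=\{0\}$ or $\{1/2\}$, and is $1$ otherwise. Moreover, $A(\pi)=A(\pi')$ if and only if $\pi'\cong\pi$ or $\pi'\cong\pi^c$.

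*Proof.* We use three standard facts; see [DM].

- Each rational series contains exactly one $\psi$-generic representation.
- Harish-Chandra induction preserves rational series.
- Harish-Chandra restriction takes Gelfand–Graev representations to Gelfand–Graev representations.

Suppose that $y$ preserves a nonzero rational totally isotropic subspace. Being semisimple, $y$ then lies in a rational Levi factor of a proper rational parabolic subgroup. Induce the appropriate generic member of the corresponding series of the dual Levi subgroup. The result contains the $\psi$-generic member of the series of $y$, which is $\pi$. This contradicts cuspidality.

Now consider the primary component of $y$ belonging to an irreducible polynomial $P$. If $P$ were not self-reciprocal, this component would be totally isotropic. So $P$ is self-reciprocal.

If its roots are not $\pm1$, the component is a Hermitian space over the field defined by $P$. It is anisotropic, hence a Hermitian line. The $\pm1$-eigenspaces are anisotropic of even dimension, so each is zero or a plane. This gives the multiplicities.

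Hermitian lines and anisotropic planes over a finite field are unique up to isometry. Thus $A(\pi)$ determines $y$ up to conjugacy in the full finite orthogonal group. Finally, $\pi^c$ lies in the series of the outer conjugate of $y$. It is $\psi$-generic because $\psi\circ c$ is conjugate to $\psi$ by $\operatorname{diag}(I_{l-1},-I_2,I_{l-1})$. The last assertion follows. ∎

### 3.3. The formula

**Proposition 3.2.** Let $\tau$ be a generic representation of $\mathrm{GL}_n(\mathbb F_q)$, with $n<l$. There is a constant $\kappa(\tau)\ne0$, depending only on $\tau$, $G$ and $\psi$, such that
$$
\gamma(\pi\times\tau,\psi)=\frac{\kappa(\tau)\,\omega_\pi(-1)^n}{g\big(A(\pi)+B(\tau)\big)}\tag{5}
$$
for every $\psi$-generic cuspidal $\pi$, where $\omega_\pi$ is the central character.

We pass to depth zero. This idea was used for general linear groups in [NZ] and [YZ], and for doubling gamma factors in [GZ]. Here we take a limit $s\to+\infty$, which also handles the twists whose local factors have poles.

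Let $F/\mathbb Q_p$ be unramified, with ring of integers $\mathfrak o$ and residue field $\mathfrak o/\mathfrak p=\mathbb F_q$. Choose $\psi_F$ whose restriction to $\mathfrak o$ is the inflation of $\psi$. Lift $\rho$ to a unit, so that all the groups above are defined over $\mathfrak o$.

Put $K=G(\mathfrak o)$ and $\Pi=\text{c-Ind}_K^{G(F)}\pi$. This is an irreducible depth zero supercuspidal representation [LS, §3]. For a Whittaker function $W$ of $\pi$, define
$$\mathbf W(uk)=\psi_F(u)W(\bar k)\qquad(u\in U(F),\ k\in K),$$
and extend by zero. By Frobenius reciprocity, $\Pi$ is generic and $\mathbf W$ lies in its Whittaker model.

We use the following published results. In them, $T$ is any irreducible generic representation of $\mathrm{GL}_n(F)$, and $\gamma(s,\Pi\times T,\psi_F)$ is Shahidi's factor.

**(P1)** (Kaplan [K1, K2].) Define $\Psi$ and $M(s)$ by the formulas of §3.1, with integrals in place of sums, for sections $f_s$ of the normalized induction $\operatorname{Ind}_{Q(F)}^{H(F)}T|\det|^{s-1/2}$. Then
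$$\Psi(\mathbf W,M(s)f_s)=\omega_\Pi(-1)^n\,C(s,T)\,\gamma(s,\Pi\times T,\psi_F)\,\Psi(\mathbf W,f_s).$$
Here $C(s,T)$ is a rational function of $q^{-s}$ that does not depend on $\Pi$. We absorb into it the normalizing factor of $M(s)$ and all other normalizations independent of $\Pi$.

**(P2)** (Generic functoriality [CKPS, CPS, JS]; see also [JL].) There are distinct self-dual supercuspidal representations $\sigma_i$ of $\mathrm{GL}_{N_i}(F)$, with $\sum N_i=2l$, such that
$$\gamma(s,\Pi\times T,\psi_F)=\prod_i\gamma(s,\sigma_i\times T,\psi_F)$$
for all $n$ and $T$. For a self-dual supercuspidal $\sigma$, let $s(\sigma)\ge0$ be the reducibility point of $\sigma|\det|^s\rtimes\Pi$, or $0$ if there is none. By Shahidi [Sh], $s(\sigma)\in\{0,\frac12,1\}$, and $s(\sigma)=1$ exactly when $\sigma$ is one of the $\sigma_i$.

**(P3)** (Lust–Stevens [LS, §§7–8], for the hyperspecial subgroup $K$.) Let $O=-O$ be an orbit. Let $\sigma,\sigma'$ be the two self-dual depth zero supercuspidal lifts of the cuspidal representation with Green parameter $O$. Then $\lfloor s(\sigma)^2\rfloor+\lfloor s(\sigma')^2\rfloor$ is the multiplicity of $O$ in $A(\pi)$.

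**(P4)** (Local Langlands for general linear groups; see [BH] for depth zero.) The correspondence preserves gamma factors of pairs. A depth zero supercuspidal lift of the cuspidal representation with Green parameter $O$ corresponds to a tame Weil representation whose inertial characters form $O$.

*Proof of Proposition 3.2.*

**Step 1: lifting $\tau$.** Let $\tau_1,\dots,\tau_j$ be the cuspidal support of $\tau$. Choose unitary depth zero supercuspidal lifts $T_i$, and put $T=T_1\times\dots\times T_j$. This representation is irreducible and generic. Its space of invariants under $K_1=1+\mathrm M_n(\mathfrak p)$ is $\tau_1\times\dots\times\tau_j$, whose unique generic constituent is $\tau$.

The Whittaker functional of $T$ is nonzero on $T^{K_1}$. To see this, take a $K_1$-fixed section supported on $Pw_0K_1$, where $P$ is the inducing parabolic and $w_0$ represents the open cell. Its Jacquet integral runs over unipotent matrices congruent to $1$ modulo $\mathfrak p$, on which $\psi_F$ is trivial. The integral is therefore a positive multiple of the Whittaker functional of $\bigotimes T_i$ at a freely chosen vector of $\bigotimes\tau_i$, and this can be nonzero.

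We may thus regard $\tau$ as a subspace of $T^{K_1}$ on which the Whittaker functional restricts to $\Lambda$. Given $f$ as in §3.1, let $f_s$ be the section whose restriction to $H(\mathfrak o)$ is the inflation of $\xi$.

**Step 2: support of the integral.** Let $a\in H(F)$ be diagonal and let $r\in R(F)$. We claim that $ra\in U(F)K$ forces $a\in H(\mathfrak o)$ and $r\in R(\mathfrak o)$.

Write $ra=t(x)$, where $x=\left(\begin{smallmatrix}a_0&0\\y&I\end{smallmatrix}\right)$. Then $x$ is an upper unitriangular matrix times an element of $\mathrm{GL}_{l-1}(\mathfrak o)$, so its last row is integral. Clear the last row of $y$ by an integral right multiplication, and repeat in one dimension less. This shows that $y$ is integral and, at the end, that the diagonal entries of $a_0$ are units. The claim follows.

By the Iwasawa decomposition, $\Psi(\mathbf W,\cdot)$ is therefore an integral over $H(\mathfrak o)\times R(\mathfrak o)$. For any section fixed by the first congruence subgroup of $H(\mathfrak o)$, it equals a fixed positive constant $c_0$ times the corresponding finite sum. In particular,
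$$\Psi(\mathbf W,f_s)=c_0\Psi(W,f).\tag{6}$$

**Step 3: the intertwining operator.** For $u\in V(F)$, write $w_nu=\operatorname{diag}(a,1,a^*)u'k$ with $u'\in V(F)$ and $k\in H(\mathfrak o)$. The bottom $n$ rows of $w_nu$ are the top $n$ rows $(I_n,*,*)$ of $u$. The largest absolute value of their maximal minors is $|\det a|^{-1}$. Hence $|\det a|\le1$, with equality exactly when $u\in V(\mathfrak o)$.

For $h\in H(\mathfrak o)$, the integrand of $M(s)f_s(h,I_n)$ depends on $s$ through $|\det a|^s$. The integral converges absolutely for large real $s$. By dominated convergence, only $V(\mathfrak o)$ contributes as $s\to+\infty$. With Step 2, this gives
$$\lim_{s\to+\infty}\Psi(\mathbf W,M(s)f_s)=c_0\operatorname{vol}(V(\mathfrak p))\,\Psi(W,Mf).\tag{7}$$

**Step 4: the local factor.** By Lemma 3.1, (P2) and (P3), each orbit of $A(\pi)$ contributes as many $\sigma_i$ as its multiplicity. Their dimensions add up to $2l$, so there are no other $\sigma_i$. By (P4), $\gamma(s,\Pi\times T,\psi_F)$ is the gamma factor of a tame Weil representation with inertial characters $A(\pi)+B(\tau)$.

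An irreducible summand of this representation is induced from a tame character $\chi$ of an unramified extension $E/F$ of some degree $d$. Let $\chi$ reduce to $\chi_{a,d}$ on the units, and put $\psi_E=\psi_F\circ\operatorname{Tr}$.

If $a\ne0$, Tate's formula gives $\gamma(s,\chi,\psi_E)=-q^{d/2}/g_d(a)$. If $a=0$, put $z=\chi(p)q^{-ds}$. Then
$$\gamma(s,\chi,\psi_E)=q^{-d/2}z^{-1}\frac{1-z}{1-q^{-d}z^{-1}}\longrightarrow-q^{d/2}=-q^{d/2}/g_d(0).$$
Induction multiplies the factor by the Langlands constant $(-1)^{d-1}$. Consequently
$$\lim_{s\to+\infty}\gamma(s,\Pi\times T,\psi_F)=\frac{q^{ln}}{g(A(\pi)+B(\tau))}.\tag{8}$$

Choose $W,f$ with $\Psi(W,f)\ne0$, and substitute (6), (7) and (8) in (P1). It follows that $C(s,T)$ has a finite limit, and that (5) holds with
$$\kappa(\tau)=q^{ln}\operatorname{vol}(V(\mathfrak p))^{-1}\lim_{s\to+\infty}C(s,T).$$
This constant is independent of $\pi$. It is nonzero by §3.1. ∎

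### 3.4. Theorems A and C, assuming Theorem 2.1

Under the hypotheses of Theorem A, formula (5) shows that $A(\pi)$ and $A(\pi')$ are $m$-equivalent, with $\eta=\omega_\pi(-1)\omega_{\pi'}(-1)$. Theorem 2.1 and Lemma 3.1 give the conclusion.

For Theorem C we use the formula of Ye–Zelingher [YZ]. Let $\pi$ and $\tau$ be cuspidal representations of $\mathrm{GL}_N(\mathbb F_q)$ and $\mathrm{GL}_n(\mathbb F_q)$, with $n<N$ and Green parameters $A$ and $B$. Their formula says that $\gamma(\pi\times\tau,\psi)$ is $g((-A)+(-B))$, up to a nonzero factor independent of $\pi$ and the $n$-th power of a sign depending only on $\pi$. Theorem 2.1 then determines $A$. ∎

## 4. Proof of Theorem 2.1 under (a)

The use of Deligne's bound in this problem is due to Yun [NZ, Appendix]. We apply it over $\mathbb F_{q^m}$ to a single hypergeometric sum.

Put $q_0=q^m$. By (2), there are an étale $\mathbb F_{q_0}$-algebra $E$ of degree $N$ and a character $\alpha$ of $E^\times$ such that
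$$g(A+B_m(b))=\pm\sum_{x\in E^\times}\alpha(x)\,\chi_{b,m}(\mathrm Nx)\,\psi(-\operatorname{Tr}x)\qquad(b\in X_m).$$
Here $\mathrm N$ is the norm to $\mathbb F_{q_0}$, and the sign is independent of $b$. Define $E',\alpha'$ from $A'$ in the same way. Orthogonality of characters gives
$$
\frac1{q_0-1}\sum_{b\in X_m}g(A+B_m(b))\,\overline{g(A'+B_m(b))}
=\pm\sum_{\mathrm Nx=\mathrm Ny}\alpha(x)\overline{\alpha'(y)}\,\psi(\operatorname{Tr}y-\operatorname{Tr}x).\tag{9}
$$
By (3) and (4), every summand on the left equals $\eta^mq_0^N$. So the left side has absolute value $q_0^N$.

The right side is the sum of the trace function of a rank one local system of weight zero on a torus of dimension $2N-1$. Over $\overline{\mathbb F}_q$, the torus becomes $\{\prod x_i=\prod y_i\}\subset\mathbb G_m^{2N}$. The local system becomes the one defining the fibre at $1$ of Katz's hypergeometric sheaf of type $(N,N)$, with character lists $A$ and $A'$.

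These lists are disjoint. By [Ka, Theorem 8.4.2], that sheaf has generic rank $N$ and is a middle extension whose local monodromy at $1$ acts by pseudoreflections. Thus the compactly supported cohomology of our local system is concentrated in degree $2N-1$ and has dimension $N-1$. This is a geometric statement, so it does not depend on the forms $E$ and $E'$.

Deligne's theorem [De] now bounds (9) by $(N-1)q_0^{N-1/2}$. Hence $q_0\le(N-1)^2$, contradicting (a). ∎

## 5. Proof of Theorem 2.1 under (b)

Stickelberger's theorem turns (3) into the vanishing of the sums of a step function over all short periodic orbits of $\xi\mapsto q\xi$. We construct a signed combination of such orbits that isolates a nonzero jump of this function. All implied constants in this section are absolute.

Let $\mu(s)$ be the multiplicity of $-s$ in $A$ minus its multiplicity in $A'$. Let $S$ be the support of $\mu$, viewed in $[0,1)$. Then
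$$0<|S|\le2N,\qquad \mu(qs)=\mu(s),\qquad \sum_s\mu(s)=0,$$
and $0\notin S$ by (4). We use base $q$ expansions that do not end in infinitely many digits $q-1$.

### 5.1. Separating the points of $S$

Write $\|\cdot\|$ for the distance to $\mathbb Z$.

**Lemma 5.1.** Let $a\in\mathbb Q/\mathbb Z$ have order $D>1$, and let $0<\delta\le1/2$. The proportion of $u\in(\mathbb Z/D)^\times$ with $\|ua\|\le\delta$ is at most $C_1\delta\log(1/\delta)$, where $C_1$ is absolute.

*Proof.* The proportion is at most $2Z/\varphi(D)$, where $Z$ counts the integers in $[1,\delta D]$ prime to $D$. Let $j$ be the number of prime divisors of $D$.

If $D\le\delta^{-2}$, use $Z\le\delta D$ and $D/\varphi(D)\le1+j\le1+\log_2D$.

If $D>\delta^{-2}$, inclusion–exclusion gives $Z\le\delta\varphi(D)+2^j$. Also $2^j/\varphi(D)=O(D^{-1/2})=O(\delta)$. ∎

Choose an absolute integer $e\ge1$ such that $C_1q^{-e}\log(q^e)\le1/4$ for all $q\ge2$. Let $k\ge1$ be minimal with
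$$2NC_1q^{-k}\log(q^k)\le1/4.$$
This inequality holds once $q^k$ exceeds a constant times $N\log(2N)$. Therefore
$$k\le L+O(\log L).\tag{10}$$

Call $s\in S$ *good* if both of the following hold:

1. no other point of $S$ has the same first $k$ digits;
2. the next $e$ digits of $s$ are neither all $0$ nor all $q-1$.

Failure of the first condition gives $\|s-s'\|\le q^{-k}$ for some $s'\ne s$ in $S$. Failure of the second gives $\|q^ks\|\le q^{-e}$.

Take a common denominator, prime to $p$, for $S,X_1,\dots,X_m$, and let $u$ be a random unit modulo it. By the Galois action, $uA$ and $uA'$ are again $m$-equivalent. By Lemma 5.1, each $us$ is good in $uS$ with probability at least $1/2$. After replacing $A,A'$ by suitable multiples, we may assume that **at least half the points of $S$ are good**.

### 5.2. The step function

Define
$$\Phi(\xi)=\sum_{s\in S}\mu(s)\sum_{i=0}^{\nu-1}\langle p^i(\xi-s)\rangle\qquad(0\le\xi<1).$$
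Since $\sum\mu(s)=0$, this is a right-continuous step function. Its jump at $\zeta$ is
$$\Phi(\zeta)-\Phi(\zeta^-)=-\sum_{\substack{s\in S,\ 0\le i<\nu\\ p^i(\zeta-s)\in\mathbb Z}}\mu(s).\tag{11}$$
In particular, a jump can occur at $\zeta$ only if $q\zeta\in S$ modulo $1$.

By (1) and (3),
$$\sum_{b\in B}\Phi(b)=0\qquad\text{for every stable }B\text{ with }|B|\le m.\tag{12}$$

Let $\mathcal L$ be the set of finite initial words of the expansions of points of $S$. It contains at most $|S|$ words of each length. Since $qS=S$, it is closed under taking contiguous subwords. From the location of the jumps we obtain:

> **(∗)** If $v$ is a nonempty word and $w\notin\mathcal L$, then $\Phi$ is constant on the interval of numbers whose expansions begin with $vw$.

### 5.3. A family of words

Put $r=\lceil\sqrt k\rceil$ and $t=\lceil\log_2(8r)\rceil$. Choose the following independently and uniformly at random:

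* a good point $s$;
* words $z_1,\dots,z_{r-1}$ of length $t$;
* a word $z$ consisting of $3r+2$ arbitrary digits followed by $0$.

Write the first $k$ digits of $s$ as $u=u_1\cdots u_r$. The block lengths are fixed in advance and are at most $r$. Let $x$ be the unique digit with $(x+s)/q\in S$, and let $x'$ be a digit with $|x-x'|=1$.

For $\varepsilon=(\varepsilon_0,\dots,\varepsilon_r)\in\{0,1\}^{r+1}$, define words $c_0,\dots,c_r$ as follows.

| | $\varepsilon_j=0$ | $\varepsilon_j=1$ |
|---|---|---|
| $c_0$ | $x$ | $x'$ |
| $c_j$, $0<j<r$ | empty | $z_j$ |
| $c_r$ | $e$ digits $0$ | $e$ digits $q-1$ |

Put
$$u(\varepsilon)=u_1c_1u_2\cdots c_{r-1}u_r,\qquad w(\varepsilon)=c_0\,u(\varepsilon)\,c_r\,z.$$
Regard $w(\varepsilon)$ as a cyclic word. For $1\le j\le r$, let $w_j(\varepsilon)$ be the linear word left after removing the segment $c_{j-1}u_jc_j$, read from just after that segment. It contains $z$ and every $u_i$ with $i\ne j$.

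**Lemma 5.2.** The choices can be made so that:

* (α) $w_j(\varepsilon)\notin\mathcal L$ for all $j$ and $\varepsilon$;
* (β) $u(\varepsilon)\notin\mathcal L$ whenever $(\varepsilon_1,\dots,\varepsilon_{r-1})\ne0$.

*Proof.* For fixed $j$ and $\varepsilon$, all lengths and positions in these words are independent of the random choices. A good point $s$ is determined by $u$.

The word $w_j(\varepsilon)$ determines $z$ and leaves at most $q^r$ possibilities for $s$. It therefore takes any given value with probability at most $(2q^r/|S|)q^{-3r-2}$. So it lies in $\mathcal L$ with probability at most $2q^{-2r-2}$. Hence (α) fails with probability at most
$$r2^{r+1}\cdot2q^{-2r-2}\le r2^{-r}\le\tfrac12.$$

Suppose that exactly $i$ of $\varepsilon_1,\dots,\varepsilon_{r-1}$ equal $1$. Then $u(\varepsilon)$ determines $s$ and the $i$ inserted words. So it lies in $\mathcal L$ with probability at most $2q^{-ti}$. Hence (β) fails with probability at most
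$$2\big((1+q^{-t})^{r-1}-1\big)\le2\big(\exp(1/8)-1\big)<\tfrac13.$$
The two failure probabilities have sum less than $1$. ∎

Fix such choices. By (10), every $w(\varepsilon)$ has length at most
$$k+(r-1)t+e+3r+4\le L+O(\sqrt L\log L).$$
If $C$ is large enough, (b) ensures that this is at most $m$.

### 5.4. The contradiction

For a position $P$ in $w(\varepsilon)$, let $\xi(\varepsilon,P)$ be the number whose expansion is obtained by reading the cyclic word forever, starting at $P$. This is an allowed expansion, because $z$ contains $0$.

As $P$ varies, these numbers form a stable multiset of size at most $m$. By (12),
$$\sum_\varepsilon(-1)^{\varepsilon_0+\dots+\varepsilon_r}\sum_P\Phi(\xi(\varepsilon,P))=0.\tag{13}$$
We now evaluate this sum directly.

**Positions in $u_jc_j$, where $1\le j\le r$.** Pair $\varepsilon$ with the vector obtained by changing $\varepsilon_{j-1}$, keeping the position within $u_jc_j$ fixed. Both expansions begin with the same nonempty suffix of $u_jc_j$, followed by the same word $w_j(\varepsilon)$. By (α) and (∗), the two terms cancel.

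**Positions in $zc_0$.** Let $v$ be the nonempty suffix of $zc_0$ starting at $P$. The expansion begins with $v\,u(\varepsilon)\,c_r$. Pair terms by changing $\varepsilon_r$. By (β) and (∗), they cancel unless $\varepsilon_1=\dots=\varepsilon_{r-1}=0$.

In that remaining case, let $\xi_0,\xi_1$ be the two numbers with $\varepsilon_r=0,1$. Both expansions begin with $vu$. If $\zeta$ is a jump point beginning with $vu$, then $q^{|v|}\zeta$ modulo $1$ is a point of $S$ beginning with $u$. By goodness it equals $s$.

So the only possible jump point is the number $\zeta_v$ whose expansion is $v$ followed by that of $s$. The second condition of goodness gives $\xi_0<\zeta_v<\xi_1$.

Every $s'\in S$ that contributes to (11) at $\zeta_v$ satisfies $q^{|v|}s'=s$, and hence $\mu(s')=\mu(s)$. Therefore
$$\Phi(\xi_0)-\Phi(\xi_1)=\mu(s)J(v),$$
where
$$J(v)=\#\{(s',i):s'\in S,\ 0\le i<\nu,\ p^i(\zeta_v-s')\in\mathbb Z\}.$$

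If $v$ ends in $x'$, then $J(v)=0$. Indeed, multiplying the defining relation by $q^{|v|-1}$ would give
$$p^i\Big(\frac{x'+s}{q}-\frac{x+s}{q}\Big)=\pm\frac{p^i}{q}\in\mathbb Z,$$
which is impossible for $i<\nu$.

The left side of (13) is thus
$$\mu(s)\sum_{v}J(v),$$
where $v$ runs over the nonempty suffixes of $zx$. Every $J(v)$ is nonnegative, and $J(x)\ge1$ because $\zeta_x\in S$. So this expression is nonzero, contradicting (13).

This completes the proof of Theorem 2.1, and hence of Theorems A and C. ∎

## 6. Proof of Theorem B

Now $q$ is fixed and odd, and implied constants may depend on $q$. It is enough to treat large $m$. An example for one value of $m$ also works for every smaller value, so the remaining cases follow by enlarging $C_q$.

### 6.1. The product formula

For an odd prime $d\ne p$, put $A_d=\{1/d,\dots,(d-1)/d\}$. This set is stable. It is symmetric and its characters have odd order, so complex conjugation fixes $g(A_d)$. Hence
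$$g(A_d)=\pm q^{(d-1)/2}.\tag{14}$$

We need the following extension of the Hasse–Davenport product formula. It goes back to Langlands (see [KL]), and we include the short congruence proof.

**Lemma 6.1.** For $b\in X_n$,
$$g(A_d+B_n(b))=g(A_d)^n\,\chi_{b,n}(d)^{-d}\,\frac{g_n(db)}{g_n(b)}.\tag{15}$$

*Proof.* Let $\zeta$ be the quotient of the two sides, and let $t$ be the order of $q^n$ modulo $d$. By (2) and the lifting relation, the $t$-th power of (15) is the usual Hasse–Davenport product formula over $\mathbb F_{q^{nt}}$ [BEW, §11.3]. Thus $\zeta^t=1$.

Reduce modulo a prime above $d$. All our Gauss sums are units there, and characters of order $d$ become trivial. So $g(A_d)\equiv1$, and (2) gives
$$g(A_d+B_n(b))\equiv g_n(b)^{d-1}.$$
Raising a Gauss sum to the $d$-th power term by term gives
$$g_n(b)^d\equiv\chi_{b,n}(d)^{-d}g_n(db).$$
Hence $\zeta\equiv1$. Since $t$ divides $d-1$, it is prime to $d$, and so $\zeta=1$. ∎

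Apart from the factor $g(A_d)^n$, the right side of (15) depends on $d$ only through its residues modulo $p$ and modulo $q^n-1$.

### 6.2. Many primes in few residue classes

Let $2^a$ be the largest power of $2$ dividing $\nu$. Let $\mathcal P$ be the set of primes that are congruent to $1$ modulo $2^{a+2}$ and to one fixed quadratic nonresidue modulo $p$.

For $d\in\mathcal P$, quadratic reciprocity shows that $p$ is a nonresidue modulo $d$. Its order modulo $d$ is therefore divisible by $2^{a+2}$, so the order of $q$ is even. Thus $-1$ is a power of $q$ modulo $d$, and **every orbit in $A_d$ is symmetric**.

Put
$$r=\lceil\sqrt m\rceil,\qquad h=m+r+\lceil5\sqrt m\log m\rceil,\qquad Y=q^h,\qquad \beta=\binom{m+r}{r}.$$
Let $\Sigma\subset[0,Y)$ be the set of sums of $r$ distinct powers $q^i$ with $0\le i<h$. For large $m$ we have $h\le2m$ and
$$|\Sigma|=\binom hr\ge\Big(\frac h{m+r}\Big)^r\beta\ge m^4\beta.$$

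The residue of an element of $\Sigma$ modulo $q^n-1$ depends only on the multiset of its exponents modulo $n$. Hence, for each $n\le m$, every translate of $\Sigma$ meets at most $\binom{n+r-1}{r}\le\beta$ residue classes modulo $q^n-1$.

By the prime number theorem in a fixed progression, $|\mathcal P\cap(Y,2Y]|\gg Y/h$. Each of these primes lies in exactly $|\Sigma|$ of the translates $u+\Sigma$ with $1\le u\le2Y$. So some translate contains a set $\mathcal D\subset\mathcal P\cap(Y,2Y]$ with
$$|\mathcal D|\gg|\Sigma|/h\gg m^3\beta.\tag{16}$$

### 6.3. Pigeonhole

For $D\subset\mathcal D$ put $A_D=\bigcup_{d\in D}A_d$. This is a disjoint union. Record the following data:

* for each $n\le m$, the number of elements of $D$ in each class modulo $q^n-1$;
* the size of $A_D$;
* the sign of $g(A_D)$ and the parity of the number of orbits in $A_D$.

Since $|\mathcal D|<2^h$, the number of possible records is at most
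$$2^{hm\beta}\cdot2^{h+1}Y\cdot4=2^{O(m^2\beta)}.$$
By (16), this is less than $2^{|\mathcal D|}$ for large $m$. So two different subsets $D,D'$ have the same record.

Then $A_D\ne A_{D'}$. By (14), $g(A_D)=g(A_{D'})$. Lemma 6.1 now gives
$$g(A_D+B)=g(A_{D'}+B)\tag{17}$$
for every orbit $B$ of length at most $m$, and hence for every stable $B$ with $|B|\le m$.

Write $|A_D|=|A_{D'}|=2l_0$. We have $l_0\le Yh^r$, so
$$\log_q(l_0+3)\le m+O(\sqrt m\log m).$$
For a suitable $C_q$, the hypothesis of Theorem B therefore implies $l\ge l_0+3$ and $l>m$.

### 6.4. The representations

For $j\ge1$, let $O_j$ be the orbit of $1/(q^j+1)$. It is symmetric of length $2j$. Its elements have even order, so it is disjoint from every $A_d$.

Let $Z$ be either $O_{l-l_0}$ or $O_1\cup O_{l-l_0-1}$, and put
$$A=A_D\cup Z,\qquad A'=A_{D'}\cup Z.$$
Choose $Z$ so that the number of orbits in $A$, and hence in $A'$, is even if $G$ is split and odd otherwise. Each of $A,A'$ consists of $2l$ distinct elements.

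Let the orbits of $A$ have lengths $2n_1,\dots,2n_j$. The parity condition says that $G$ has an anisotropic maximal torus
$$T=\prod_i\ker\big(\mathrm N:\mathbb F_{q^{2n_i}}^\times\to\mathbb F_{q^{n_i}}^\times\big).$$
The orbits define a character $\theta=\prod\theta_i$ of $T$ whose dual semisimple element has eigenvalues $A$. The order of $\theta_i$ is the order of the elements of the $i$-th orbit.

The eigenvalues are distinct, so $\theta$ is in general position. By [DL, 7.4 and 8.3], $\pi=\pm R_T^G(\theta)$ is irreducible and cuspidal. It is the only member of its rational series, so it is $\psi$-generic. By construction, $A(\pi)=A$. Define $\pi'$ from $A'$ in the same way.

We have $\omega_\pi(-1)=\prod\theta_i(-1)$. The characters coming from $A_D$ have odd order, so this sign depends only on $Z$. Hence $\omega_\pi=\omega_{\pi'}$.

By (17) and Proposition 3.2, the gamma factors of $\pi$ and $\pi'$ agree for all generic twists of rank at most $m$. Since $A\ne A'$, Lemma 3.1 shows that $\pi'$ is isomorphic to neither $\pi$ nor $\pi^c$. ∎
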